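\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bB}{\mathbb B}
\newcommand{\bM}{\mathbb M}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
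\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fo}{\mathfrak o}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\HB}{H_{\mathrm B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\disc}{disc}

\title[Lower bounds for Andr\'e's $p$-adic periods]{Special cycles and lower bounds for Andr\'e's $p$-adic periods at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ancona and Fr\u a\c til\u a bounded from above the transcendence degree of Andr\'e's $p$-adic periods. We prove a lower bound for abelian varieties with an action of a CM field. It holds at every prime of good reduction, whatever the Newton polygon. For instance, a Hodge generic abelian variety $A$ on a unitary Shimura variety uniformized by a ball has at least $\frac12\dim A$ algebraically independent $p$-adic periods, even at ordinary primes. For non CM points of unitary Shimura curves, and for the motives with complex multiplication by a Galois CM field, we obtain the predicted transcendence degree up to a factor $3$, respectively $2$. The proof uses auxiliary functions vanishing along special cycles in Shimura varieties of large dimension.
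\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $A$ be an abelian variety over $\Qb\subset\Qb_p$ with good reduction $A_p$. The crystalline class of a cycle on a power of $A_p$ can be written in a basis of algebraic de Rham cohomology. Its coordinates are Andr\'e's $p$-adic periods, and they generate an algebra $\cP_p(\langle A\rangle)\subset\Qb_p$. When homological and numerical equivalence agree on the motives involved, the main theorem of Ancona and Fr\u a\c til\u a \cite{AF} states that
\begin{equation}\label{AF}
\trdeg\cP_p(\langle A\rangle)\le\dim G_\dR(A)-\dim G_\crys(A),
\end{equation}
where the two groups are the motivic Galois groups of $A$ and $A_p$. They conjecture that equality holds, under a ramification condition on $p$.

The aim of this paper is to complement \eqref{AF} with an inequality in the other direction which requires nothing of the reduction. In particular we want to cover ordinary primes, where $A_p$ may have no new endomorphisms besides polynomials in the Frobenius.

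\subsection{From homomorphisms to periods}
Let $E$ be a CM field of degree $2g$ and let $\Phi$ be a CM type of $E$. For an abelian variety $A$ on which $E$ acts up to isogeny, put
\[h_\Phi(A)=\sum_{\sigma\notin\Phi}\dim\Lie(A)_\sigma .\]
This integer measures how far $A$ is from a power of an abelian variety of type $\Phi$. The equality $h_\Phi(A)=1$ means that the unitary group attached to $A$ has signature $(e-1,1)$ at one real place and is compact at the others.

Let $A_1,A_2$ be two such varieties over $\Qb$, of the same dimension and with good reduction. We write $H_\dR$ for first de Rham homology, and we regard
\[\bM=\Hom_E\bigl(H_\dR(A_1),H_\dR(A_2)\bigr)\]
as an affine space over $\Qb$. An element $f\in\Hom_E(A_{1,p},A_{2,p})\otimes\bQ$ has a crystalline realization $f_\crys\in\bM(\Qb_p)$. Its coordinates are periods of the graph of $f$, so they belong to $\cP_p(\langle A_1\times A_2\rangle)$.

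The Mumford--Tate group of $A_1\times A_2$ acts on $\bM$. We call a point $z$ of $\bM$ \emph{movable} if $\gamma\cdot z-z$ is invertible for some element $\gamma$ of this group. Some condition of this kind is needed, since a homomorphism which lifts to characteristic zero is fixed by the group and has algebraic periods.

\subsection{Main results}

\begin{theorem}\label{main}
Let $f\in\Hom_E(A_{1,p},A_{2,p})\otimes\bQ$ and suppose that $f_\crys$ is movable. Then, for every CM type $\Phi$,
\[\trdeg\Qb(f_\crys)\ \ge\ \frac{\dim A_1}{h_\Phi(A_1)+h_\Phi(A_2)}.\]
\end{theorem}

The denominator is positive, as otherwise the group acts trivially on $\bM$. Tate's theorem supplies movable homomorphisms at all primes, and this gives the following consequences. We call $A$ \emph{Hodge generic} if its Mumford--Tate group contains the special unitary group of the $E$-vector space $H_1(A(\bC),\bQ)$.

\begin{corollary}\label{generic}
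Let $A$ be Hodge generic, of rank $e=\dim A/g\ge2$ over $E$. At every prime of good reduction,
\[\trdeg\cP_p(\langle A\rangle)\ \ge\ \frac{\dim A}{2h_\Phi(A)}.\]
If $\End_E(A_p)$ is commutative, the entries of the Frobenius matrix alone satisfy this bound.
\end{corollary}

\begin{corollary}\label{curves}
Suppose that $\dim A=2g$, that $h_\Phi(A)=1$ and that $A$ is not of CM type. At every prime of good reduction,
\[g\ \le\ \trdeg\Qb\bigl(f_\crys : f\in\End_E(A_p)\bigr)\ \le\ 3g.\]
The upper bound can be replaced by $2g$ if $\End_E(A_p)$ is commutative.
\end{corollary}

\begin{corollary}\label{CM}
Let $A_E$ be the product of one abelian variety of each CM type of $E$. If $p$ is not totally split in $E$, then $\trdeg\cP_p(\langle A_E\rangle)\ge g/2$. If some prime of $E$ above $p$ is stable under complex conjugation, then $\trdeg\cP_p(\langle A_E\rangle)\ge g$.
\end{corollary}

When $E$ is Galois, Corollary \ref{CM} gives at every prime at least half of the predicted value, and sometimes all of it (Remark \ref{predicted}). We do not prove that \eqref{AF} is an equality in general. In the situation of Corollary \ref{generic} the predicted value grows like $ge^2$, whereas our bound is linear in $ge$.

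Here is the idea of the proof. We place $A_1\times A_2\times B^m$, with $B$ of type $\Phi$ and $m$ large, on a unitary Shimura variety $X$. There are many points $x\in X$ with a map $(\iota_1,\iota_2)\colon A_1\times A_2\to A_x$ multiplying the polarization by $n^2$. Modulo $p$ each of them carries the homomorphism $\iota_1+\iota_2f$. It follows that all these points, and all their Galois conjugates, are $p$-adically close to a single special cycle, whose degree is only about the square root of their number. We never need two of the points to have the same reduction, which is why the Newton polygon plays no role. A function vanishing to high order along the cycle then yields polynomials which are very small at $f_\crys$. A monodromy argument shows that they have no common movable zero, and the arithmetic Nullstellensatz concludes.

\subsection{Related work}
The closest work is \cite{AF}, which builds on ideas of Andr\'e \cite{And03}. The only nontrivial case of the period conjecture recorded in \cite{AF} is that of Kummer motives, which is Mahler's theorem on the $p$-adic logarithm. The formalism of $p$-adic periods is developed further in \cite{CD}. Over function fields, algebraic independence theorems for the analogous periods are proved in \cite{CWY,Mat}. For complex periods, a general theorem has recently been announced by OpenAI \cite{OAIper}; see \cite{Xiang} for some of its consequences. We do not use it.

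Several of our ingredients are classical. Evaluating an auxiliary function near a place where it vanishes to high order is the $G$-function method of Siegel, Bombieri and Andr\'e \cite{And89}. The general plan is that of Gel'fond, as developed by Philippon \cite{PhiCrit}, and the use of a Nullstellensatz in it is due to Brownawell \cite{Bro}. Isogenous points of small height were used for transcendence in \cite{BDGP}. Our zero estimate follows the pattern of \cite{Phi}, with monodromy groups in place of algebraic subgroups. The cycles that we use are variants of those of Kudla and Rapoport \cite{KR}.

\subsection{Organization of the paper}
In Section \ref{S:points} we introduce the Shimura variety and construct the special points. Section \ref{S:cycles} deals with the special cycles and the auxiliary functions, and Section \ref{S:zero} with the zero estimate. Theorem \ref{main} is proved in Section \ref{S:proof} and the corollaries in Section \ref{S:examples}.

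\section{Conventions}

The following conventions are in force until the end of Section \ref{S:proof}.

\begin{enumerate}
\item \textbf{Base fields.} We normalize $|p|=1/p$ on $\Qb_p$. We fix an abstract isomorphism $\Qb_p\simeq\bC$, through which varieties over $\Qb_p$ have complex points.

\item \textbf{Realizations.} We write $\HB(A)=H_1(A(\bC),\bQ)$. By Berthelot and Ogus \cite{BO}, on abelian varieties over $\Qb_p$ with good reduction the functor $H_\dR$ factors through the special fiber up to isogeny. This defines $f_\crys$. We put $\theta=f_\crys$ and $t=\trdeg\Qb(\theta)$.

\item \textbf{Movable points.} By Deligne \cite{Del}, the de Rham form of the Mumford--Tate group is defined over $\Qb$. Hence the movable points form a Zariski open subset $\bM^\circ\subset\bM$ defined over $\Qb$.

\item \textbf{Abelian varieties.} After isogenies we assume that $\cO_E$ acts on $A_1$ and $A_2$. We fix $B$ with complex multiplication by $\cO_E$ of type $\Phi$. On each of the three we fix a polarization whose Rosati involution induces complex conjugation on $E$. Adjoints are denoted by $\dagger$. We put
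\[r=2\dim A_1=2ge,\qquad h=h_\Phi(A_1)+h_\Phi(A_2),\qquad M=A_1\times A_2 .\]

\item \textbf{Parameters.} We fix a prime $\ell\ge3$ different from $p$. We will choose, in this order, a real number $\varepsilon\in(0,1)$, an integer $m>8er$, a large power $n$ of $\ell$, and integers $U\ge D$ with $D$ large in terms of $n$. We put $L=\lceil n^{2-\varepsilon}\rceil$.

\item \textbf{Constants.} The letter $c$ denotes positive constants depending only on $e$ and $g$; it is essential that they do not depend on $m$. The letter $C$ denotes positive constants independent of $n,D,U$. The constants $C_n$ may depend on $n$, but not on $D,U$. All may change from line to line.
\end{enumerate}

\section{The moduli space and its special points}\label{S:points}

In this section we define the polynomials which will be evaluated at $\theta$, and we bound their heights.

Let $H=\HB(M)$ and $V=\HB(M\times B^m)$. Let $\Lambda_M\subset H$ and $\Lambda\subset V$ be the integral lattices, and $\psi$ the Riemann form on $V$. Let $\cX$ be the moduli scheme over $\bZ_{(p)}$ of polarized abelian schemes with compatible $\cO_E$-action and level $\ell$ structure, of the same dimension and degree as $M\times B^m$. Let $X$ be the connected component of $\cX_{\Qb}$ through a point $x_0$ representing $M\times B^m$. It is smooth, and $X(\bC)=\Gamma\backslash\cD$, where $\cD$ is the space of $E$-linear complex structures on $V_\bR$ polarized by $\psi$. If $b_\sigma=\dim\Lie(M)_\sigma$, then
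\[d:=\dim X=\sum_{\sigma\notin\Phi}b_\sigma(m+2e-b_\sigma)\le hm+c .\]
Let $\cV$ be the vector bundle on $X$ with fibers $\Hom_E(H_\dR(A_1),H_\dR(A_x))$, endowed with the Gauss--Manin connection. Its rank is
\[F=r(m+2e).\]

\begin{notation}
We embed the Baily--Borel compactification $X^*$ in $\bP^\nu$ by a high power of the Hodge bundle, with homogeneous coordinates $\xi_0,\dots,\xi_\nu$. We may assume that $X$ is covered by finitely many \emph{charts}, that is, complements in $X^*$ of hyperplanes, on which $\cV$ is trivial and $d$ of the affine coordinates are \'etale coordinates. We may assume that $X_0=\{\xi_0\ne0\}$ is a chart containing $x_0$, with affine coordinates $u_i=\xi_i/\xi_0$ and \'etale coordinates $u_1,\dots,u_d$. We fix a number field $K\subset\Qb$ over which all these objects, the varieties $A_1,A_2,B$ with their structures, and $\bM^\circ$ are defined.

On $\cV|_{X_0}=X_0\times\bA^F$ let $\partial_1,\dots,\partial_d$ be the horizontal lifts of the $\partial/\partial u_i$. They commute. They do not increase the degree in the fiber coordinates $v$, and they increase the degree in $u_1,\dots,u_\nu$ by at most $C$. We let
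\[\cR=\{P\in\bZ[u_1,\dots,u_d,v_1,\dots,v_F] : \deg_uP\le D,\ \deg_vP\le L\},\qquad T=(d+F)D .\]
For a place $w$ we put $\|x\|_w=\max(1,|u_1(x)|_w,\dots,|u_\nu(x)|_w)$.
\end{notation}

\begin{definition}
A \emph{special pair} is a point $x\in X_0$ together with an $\cO_E$-linear homomorphism $\iota\colon M\to A_x$ such that $\iota^\dagger$ is a homomorphism and $\iota^\dagger\iota=n^2$. For $z\in\bM$ we put $v_\iota(z)=\iota_\dR\circ(1,z)\in\cV_x$. For $P\in\cR$ and $\alpha\in\mathbb N^d$ we put
\[Q_{P,\iota,\alpha}(z)=\frac1{\alpha!}(\partial^\alpha P)\bigl(x,v_\iota(z)\bigr).\]
This is a polynomial of degree at most $L$ on $\bM$.
\end{definition}

\begin{lemma}\label{height}
Special pairs are defined over $\Qb$ and are permuted by $\Gal(\Qb/K)$. For each of them, $A_x$ has good reduction and the Weil height of $x$ is at most $C\log n$.
\end{lemma}

\begin{proof}
Let $B'$ be the neutral component of $\ker\iota^\dagger$. The field $E$ acts on $\Lie B'$ through $\Phi$ only. So $B'$ is a product of $m$ abelian varieties of type $(\cO_E,\Phi)$, and belongs to a finite set of isomorphism classes. The kernel of the isogeny $M\times B'\to A_x$ embeds in $M[n^2]$. Hence the stable Faltings height of $A_x$ is at most $C\log n$. The same bound holds for the Weil height, by Faltings' comparison of heights \cite{Fal} and Zarhin's trick. The other assertions follow from this isogeny and from the definition.
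\end{proof}

Let $J_M$ be the complex structure of $H_\bR$, and let $j\in E\otimes\bR$ be that of $B$. Put $\delta=J_M-j\in\End_E(H)_\bR$. An $\cO_E$-linear map $\iota\colon\Lambda_M\to\Lambda$ with $\iota^\dagger\iota=n^2$ defines a complex structure
\begin{equation}\label{J}
J_\iota=j+n^{-2}\iota\,\delta\,\iota^\dagger
\end{equation}
on $V_\bR$, equal to $J_M$ on the image of $\iota$ and to $j$ on its orthogonal. We fix small open balls $\mathsf B'\Subset\mathsf B\subset X_0(\bC)$ around $x_0$ and view them in $\cD$. If $\iota/n$ is close enough to the inclusion $H\subset V$, then $J_\iota$ is a point $x_\iota$ of $\mathsf B'$. If moreover $\iota^\dagger$ is integral, then $(x_\iota,\iota)$ is a special pair.

\begin{proposition}\label{many}
For $n$ large there is a set $\cI_n$ of at least $n^{2F-c}/C$ such maps $\iota$, all of norm at most $Cn$, with $x_\iota\in\mathsf B'$ and $\iota^\dagger$ integral.
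\end{proposition}

\begin{proof}
Write $\iota=(a,\mu_1,\dots,\mu_m)$ with $a\in\End_E(H)$ and $\mu_i\in\Hom_E(H,\HB(B))$. The equation to solve is $a^\dagger a+\sum\mu_i^\dagger\mu_i=n^2$.

The self-adjoint elements of $\End_E(H)$ form a $\bQ$-vector space of dimension $q=2er$, spanned by the elements $\mu^\dagger\mu$. Choose a basis $S_k=\rho_k^\dagger\rho_k$ with $\rho_k$ and $\rho_k^\dagger$ integral, and put $S=\sum S_k$. Choose a lattice $\Xi\subset\Hom_E(H,\HB(B))$ such that, for $\mu\in\Xi$, the maps $\mu$ and $\mu^\dagger$ are integral and $\mu^\dagger\mu\in\bigoplus\bZ S_k$. It has rank $2r$.

Fix a small $\eta>0$. Take $a=n-bS$, where $b\in[\eta n,2\eta n]$ is an integer such that $b^2S^2\in\bigoplus\bZ S_k$. Take $\mu_1,\dots,\mu_{m-4q}\in\Xi$ arbitrary of norm at most $\eta n$. Then
\[n^2-a^\dagger a-\sum_{i\le m-4q}\mu_i^\dagger\mu_i=\sum_kN_kS_k,\qquad N_k=2nb+O(\eta^2n^2),\]
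and the $N_k$ are positive integers if $\eta$ is small. Write each $N_k$ as a sum of four squares $y^2$, and take the corresponding maps $y\rho_k$ as the last $4q$ components. The resulting $\iota/n$ is within $O(\sqrt\eta)$ of the inclusion. We obtain at least $n^{2r(m-4q)}/C$ maps.
\end{proof}

Let $K'$ be a finite Galois extension of $K$ over which the pairs $(x_\iota,\iota)$, $\iota\in\cI_n$, are defined. It depends on $n$ but not on $D$. Its absolute values are normalized so as to extend the usual ones on $\bQ$.

\begin{lemma}\label{size}
Let $\iota\in\cI_n$. There are numbers $R_w\ge1$ indexed by the places of $K'$, almost all equal to $1$ and lying in the value group for $w$ finite, such that
\[\sum_w\frac{[K'_w:\bQ_w]}{[K':\bQ]}\log R_w\le CD\log n\]
and with the following property. If the coefficients of $P\in\cR$ are bounded by $\exp(D)$ and $|\alpha|\le T$, then the coefficients of $Q_{P,\iota,\alpha}$ are bounded by $R_w$ at $w$.
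\end{lemma}

\begin{proof}
Put $x=x_\iota$. Let $G(\tau)=\sum G_\alpha(x)\tau^\alpha$ be the fundamental matrix of $\cV$ at $x$, with $G(0)=1$, in the coordinates $\tau_i=u_i-u_i(x)$. Then $Q_{P,\iota,\alpha}(z)$ is the coefficient of $\tau^\alpha$ in $P(u(x)+\tau,G(\tau)v_\iota(z))$.

Put $\mathsf l_k=\operatorname{lcm}(1,\dots,k)$. The Gauss--Manin connection is a $G$-connection, which gives
\begin{equation}\label{G}
|G_\alpha(x)|_w\le(\kappa_w\|x\|_w)^{C|\alpha|}\max\bigl(1,|\mathsf l_{|\alpha|}|_w^{-C}\bigr).
\end{equation}
Here $\kappa_w$ depends only on the place of $\bQ$ below $w$, and equals $1$ for almost all places. Let us recall why. Iterating the connection shows that $G_\alpha$ is a polynomial of degree at most $C|\alpha|$ in $u_1,\dots,u_\nu$, and gives \eqref{G} above any fixed finite set of places of $\bQ$. At almost all primes the horizontal sections converge on the generic unit disc. The Dwork--Robba estimate \cite{DR} then says that $\mathsf l_k^{F-1}\nabla_i^k/k!$ preserves the integral structure; see \cite[Chapters IV and V]{And89}. One composes these operators for $i=1,\dots,d$.

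In a product of at most $L$ factors $G_{\alpha_i}$ with $\sum|\alpha_i|\le T$, the $i$-th largest of the $|\alpha_i|$ is at most $T/i$. So the last factor in \eqref{G} contributes a fixed power of $\prod_{i\le L}\mathsf l_{\lfloor T/i\rfloor}$, whose logarithm is at most $CT\log(2L)$. The coefficients of $v_\iota$ contribute $C_n$. The number of terms is at most $C^D$ for $D$ large. We conclude by Lemma \ref{height}.
\end{proof}

\section{Special cycles}\label{S:cycles}

In this section we find many $P\in\cR$ for which all the numbers $Q_{P,\iota,\alpha}(\theta)$ are small. This is the only place where the homomorphism $f$ is used.

\begin{lemma}\label{discs}
There are an integer $s\ge2$ and a number $\epsilon_0>0$ such that every $x\in X(\Qb_p)$ with good reduction is the center of a closed polydisc $\bB_x\subset X^{\mathrm{an}}$ with the following properties. We write $\bB'_x$ for the concentric polydisc whose radius is $p$ times smaller.
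\begin{enumerate}
\item The polydisc $\bB_x$ lies in a residue class of $\cX$ and in one of $\bP^\nu$. The bundle $\cV$ has a basis of horizontal sections on it.
\item The polydisc $\bB'_x$ contains the integral points of $\cX$ congruent to $x$ modulo $p^s$, and the points of $X$ at projective distance at most $\epsilon_0$ from $x$.
\item If $y\equiv x\bmod p^s$, parallel transport from $x$ to $y$ is induced by the equality of the special fibers of $A_x$ and $A_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The locus of good reduction is a smooth quasi-compact open subspace of $X^{*,\mathrm{an}}$. Cover it by finitely many affinoids which are \'etale over a polydisc and on which $\cV$ is free. On each of them the inverse function theorem and Cauchy's existence theorem hold with uniform radii. This gives (1) and (2). Point (3) is the description of the crystalline identification by the Taylor series of the Gauss--Manin connection \cite[\S2]{BO}.
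\end{proof}

Let $k$ be a finite extension of $\bQ_p$ containing $K$, with ring of integers $\fo$, such that $A_1$ and $A_2$ have good reduction over $k$ and $f$ is defined over the residue field. Multiplying $f$ by a positive integer changes neither the hypothesis nor the conclusion of Theorem \ref{main}. By Drinfeld's rigidity lemma \cite[1.1.3]{Katz} we may therefore assume that $f$ and $f^\dagger$ lift to homomorphisms over $\fo/p^s$ which are divisible by $p^3$.

\begin{proposition}\label{deform}
There is a polarized abelian scheme $(A_1',\lambda')$ over $\fo$ with $\cO_E$-action, congruent to $A_1$ modulo $p^s$ and independent of $n$, with the following property. For every special pair $(x,\iota)$ there is a point $y\equiv x\bmod p^s$ of $\cX$ such that $\iota\circ(1,f)$ lifts to a homomorphism $\jmath\colon A_1'\to A_y$ with $\jmath^*\lambda_y=n^2\lambda'$.
\end{proposition}

\begin{proof}
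We use the Serre--Tate theorem \cite[1.2.1]{Katz}. Let $A$ be an abelian scheme and let $a$ be an automorphism of its $p$-divisible group modulo $p^s$. Gluing $A[p^\infty]$ to $A\bmod p^s$ by means of $a$ gives a new formal lifting $A^a$. A homomorphism $\phi\colon A\to A'$ modulo $p^s$ lifts to $A^a\to A'^{a'}$ if and only if $a'^{-1}\phi a$ lifts to the original $p$-divisible groups.

The binomial series gives self-adjoint $\cO_E$-linear automorphisms $b_1=(1+f^\dagger f)^{1/2}$ and $b_2=(1+ff^\dagger)^{1/2}$ of the $p$-divisible groups of $A_1$ and $A_2$ modulo $p^s$. The automorphism
\[a=\begin{pmatrix}1&-f^\dagger\\ f&1\end{pmatrix}\begin{pmatrix}b_1^{-1}&0\\0&b_2^{-1}\end{pmatrix}\]
satisfies $a^\dagger a=1$. Since $n$ is prime to $p$, so does the automorphism $\tilde a=1+n^{-2}\iota(a-1)\iota^\dagger$ of $A_x[p^\infty]$ modulo $p^s$.

Put $A_1'=A_1^{b_1^{-1}}$ and $A_y=A_x^{\tilde a}$. The polarization $\lambda_1(1+f^\dagger f)$ lifts to a polarization $\lambda'$ of $A_1'$, and $\lambda_x$ lifts to $A_y$. In particular both are algebraizable. The actions of $\cO_E$ and the level structure lift as well. Finally $\tilde a^{-1}\iota\,(1,f)\,b_1^{-1}=\iota|_{A_1}$, so $\iota\circ(1,f)$ lifts. The identity between polarizations holds modulo $p^s$, hence holds.
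\end{proof}

\begin{definition}
The \emph{special cycle} $\cZ_n$ is the set of pairs $(y,\jmath)$, where $y\in X(\Qb_p)$ and $\jmath\colon A_1'\to A_y$ is an $\cO_E$-linear homomorphism with $\jmath^*\lambda_y=n^2\lambda'$.
\end{definition}

We identify $H_\dR(A_1')$ with $H_\dR(A_1)$ over $k$, through their common special fiber. Then $\jmath_\dR$ is a vector of $\cV_y$, and it is horizontal when $(y,\jmath)$ varies in a family. By Lemma \ref{discs}, for the pair given by Proposition \ref{deform},
\begin{equation}\label{leaf}
\text{$v_\iota(\theta)\in\cV_x$ and $\jmath_\dR\in\cV_y$ are values of the same horizontal section on $\bB_x$.}
\end{equation}

\begin{lemma}\label{degree}
There is a finite set of connected Shimura varieties $Y''$ of some dimension $d'$, independent of $n$, such that $\cZ_n$ is covered by families parametrized by connected finite \'etale covers $Y'\to Y''$ with
\[\sum\deg(Y'/Y'')\le Cn^{rm+c}.\]
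The maps $Y'\to X$ are unramified and compatible with the Hodge bundles.
\end{lemma}

\begin{proof}
We work over $\bC$. Let $\Lambda_1\subset H_1'$ be the integral and the rational homology of $A_1'$. The map $\jmath/n$ is an isometric embedding of $H'_1$ in $V$. By Witt's theorem its orthogonal is isometric to a fixed space $V'$, of dimension $m+e$ over $E$. So a pair $(y,\jmath)$ is given by a lattice $\tilde\Lambda\simeq\Lambda$ in $H_1'\oplus V'$ containing $n\Lambda_1$, a level structure, and a point of the symmetric domain $\cD'$ of $V'$.

Put $\Lambda'=\tilde\Lambda\cap V'$. The group $\tilde\Lambda/(n\Lambda_1\oplus\Lambda')$ embeds in $n^{-1}\Lambda_1^\vee/n\Lambda_1$. Hence it is generated by $r$ elements, and its order $i$ divides a fixed multiple of $n^{2r}$. The equality
\[n^{2r}\disc\Lambda_1\cdot\disc\Lambda'=i^2\disc\Lambda\]
shows that $\disc\Lambda'$ divides a fixed multiple of $n^{2r}$.

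Let $\Lambda''$ be maximal among the $\cO_E$-lattices between $\Lambda'$ and $\Lambda'[1/\ell]$ on which the form is integral. The $\ell$-part of $\Lambda''^\vee/\Lambda''$ is killed by $\ell$: if its exponent were $\ell^a$ with $a\ge2$, its multiple by $\ell^{a-1}$ would be a nonzero isotropic submodule. So $\disc\Lambda''\le C$ and $[\Lambda'':\Lambda']\le Cn^r$. By the finiteness of class numbers \cite{Bor}, after an isometry of $V'$ we may take $\Lambda''$ in a finite set independent of $n$. Let $Y''$ be the quotient of $\cD'$ by the level $\ell$ subgroup $\Gamma''$ of $\Aut(\Lambda'')$.

The $\cO_E$-submodules of finite index in $\Lambda''$ are counted by the Dirichlet series $\prod_{a<m+e}\zeta_E(\,\cdot-a)$. So there are at most $Cn^{r(m+e+1)}$ choices for $\Lambda'$. Given $\Lambda'$, the lattice $\tilde\Lambda$ is determined by $r$ elements of the discriminant group of $n\Lambda_1\oplus\Lambda'$, which has order at most $Cn^{4r}$. Altogether there are at most $Cn^{rm+c}$ lattices with level structure. The group $\Gamma''$ permutes them, and its orbits give the covers $Y'$.
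\end{proof}

For a suitable integer $C$ and all $P\in\cR$, the product $\tilde P=\xi_0^{D+CL}P$ extends to a section of $\cO(D+CL)$ on the total space of $\cV$ over $X$.

\begin{proposition}\label{conditions}
Let $\mathcal S\subset\cR\otimes\Qb_p$ be the space of those $P$ such that, for every $(y,\jmath)\in\cZ_n$, the restriction of $\tilde P$ to the horizontal section through $\jmath_\dR$ vanishes to order at least $U$ at $y$. Then $\mathcal S$ is defined over $k$, and
\[\codim\mathcal S\le Cn^{rm+c}U^d .\]
\end{proposition}

\begin{proof}
The conditions are permuted by $\Gal(\Qb_p/k)$, whence the first assertion.

Let $Y'$ be one of the families of Lemma \ref{degree}. Choose a chart meeting its image, and choose $d-d'$ coordinate vector fields which span the normal space of $Y'$ at a general point. Near such a point, $\jmath_\dR$ is the restriction to $Y'$ of a horizontal section of $\cV$. It is therefore enough to ask that the iterated horizontal derivatives of $\tilde P$ of order less than $U$ \emph{in these $d-d'$ directions} vanish at $(y,\jmath_\dR)$, identically on $Y'$. Indeed this gives vanishing to order $U$ at general points of $Y'$, and hence at all points.

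There are at most $U^{d-d'}$ such derivatives. Each has degree at most $CU$ in the affine coordinates and at most $L$ in $v$. After multiplication by a common denominator, its restriction to $Y'$ is a modular form of a given weight, at most $CU+C_n$. By the Koecher principle and asymptotic Riemann--Roch on the Baily--Borel compactification of $Y'$, these forms lie in a space of dimension at most $C\deg(Y'/Y'')U^{d'}$ when $U$ is large in terms of $n$. It remains to sum over $Y'$.
\end{proof}

\begin{proposition}\label{small}
There is a set $\cR'\subset\cR$ of polynomials with coefficients bounded by $\exp(D)$, whose span has codimension at most $Cn^{rm+c}U^{d+1}/D$, such that
\[|Q_{P,\iota,\alpha}(\theta)|\le(p\|x\|)^{CD}p^{-U}\]
for all $P\in\cR'$, all $|\alpha|\le T$ and all conjugates $(x,\iota)$ over $K$ of the pairs in $\cI_n$. Here $\|x\|$ is computed in $\Qb_p$.
\end{proposition}

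\begin{proof}
The module $\mathcal S_0=\mathcal S\cap(\cR\otimes\bZ_p)$ is saturated, of corank $N\le[k:\bQ_p]\codim\mathcal S$. So the lattice $\cR_0=\cR\cap(\mathcal S_0+p^U\cR\otimes\bZ_p)$ has index $p^{UN}$ in $\cR$. Let $\cR'$ be the set of its elements with coefficients bounded by $\exp(D)$, and let $q$ be the codimension of their span. Choose $q$ monomials spanning a complement. Their integral combinations with coefficients in $[0,\exp(D)]$ are distinct modulo $\cR_0$. Hence $qD\le UN\log p$, which is the required bound.

Let $(x,\iota)$ be one of the finitely many pairs in the statement. Choose $\xi_i$ of maximal absolute value at $x$, hence on $\bB_x$. Let $\Psi_P$ be the restriction of $\tilde P/\xi_i^{D+CL}$ to the horizontal section \eqref{leaf}. For all $P\in\cR\otimes\bZ_p$ we have $|\Psi_P|\le C_n$ on $\bB_x$. If $P\in\mathcal S_0$, then $\Psi_P$ vanishes to order $U$ at the point $y\in\bB'_x$. Therefore $|\Psi_P|\le C_np^{-U}$ on $\bB'_x$ for all $P\in\cR_0$.

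As in \eqref{G}, the coefficient of $\tau^\alpha$ in the expansion at $x$ of any affine coordinate is bounded by $(p\|x\|)^{C|\alpha|}$. So a polydisc of radius $(p\|x\|)^{-C}$ in the coordinates $\tau$ maps into $\bB'_x$, and $|\xi_i/\xi_0|=\|x\|$ on it. Cauchy's inequality gives the estimate, the constant $C_n$ being absorbed for $D$ large.
\end{proof}

\section{The zero estimate}\label{S:zero}

In this section we work over $\bC$ and fix a movable point $z\in\bM^\circ(\bC)$. All constants, and all thresholds on $n$ and $D$, are independent of $z$. Our goal is the following statement.

\begin{proposition}\label{zero}
Let $\cK_z\subset\cR\otimes\bC$ be the space of those $P$ such that $Q_{P,\iota,\alpha}(z)=0$ for all $\iota\in\cI_n$ and $|\alpha|\le T$. Then
\[\codim\cK_z\ge D^dL^{F-c/\varepsilon}/C.\]
\end{proposition}

Let $Y\subset X_0\times\bA^F$ be an irreducible closed subvariety. We write $X_Y$ for the closure of its image in $X_0$ and $F_Y$ for the dimension of its general fiber. We write $\Delta_Y$ for the product of the degree of $X_Y$ and the degree of a general fiber. We call $Y$ \emph{horizontal} if, at a general point, the horizontal lifts of the tangent vectors of $X_Y$ are tangent to $Y$.

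\begin{lemma}\label{count}
If $Y$ is horizontal, the number of $\iota\in\cI_n$ such that $(x_\iota,v_\iota(z))\in Y$ is at most $C\Delta_Y\,n^{2F_Y+c}$.
\end{lemma}

\begin{proof}
\emph{Step 1: branches.} Let $\tilde X\to X_Y$ be a resolution of singularities, and let $\tilde Y\subset\tilde X\times\bA^F$ be the strict transform of $Y$. It maps onto $Y$. It is tangent to the connection at general points, hence is stable under parallel transport over all of $\tilde X$.

Consider the connected components $\Omega$ of the preimage of $\mathsf B$ in $\tilde X$ whose image meets $\mathsf B'$. By Lelong's inequality each has Fubini--Study volume at least $1/C$. So there are at most $C\deg X_Y$ of them. Over $\mathsf B$ we have the flat trivialization
\[\cV|_{\mathsf B}=\mathsf B\times\Hom_E(\HB(A_1),V)_\bC,\]
in which $v_\iota(z)=\iota\circ(1,z)$. Over $\Omega$ the variety $\tilde Y$ is a product $\Omega\times Y_\Omega$, where $Y_\Omega$ has the dimension and the degree of a general fiber of $Y$.

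Let $\cI_\Omega$ be the set of $\iota\in\cI_n$ such that $x_\iota$ lies in the image of $\Omega$ and $v_\iota(z)\in Y_\Omega$. It suffices to prove that $\#\cI_\Omega\le C\deg(Y_\Omega)\,n^{2F_Y+c}$.

\emph{Step 2: monodromy.} Let $\mathbf H\subset\mathrm{GL}_E(V)$ be the connected algebraic monodromy group of $\tilde X$, with base point in $\Omega$. It is defined over $\bQ$. Let $\fh$ be its Lie algebra. The variety $Y_\Omega$ is stable under $\mathbf H$, so
\begin{equation}\label{orbit}
\dim\fh_\bC\,v_\iota(z)\le F_Y\qquad(\iota\in\cI_\Omega).
\end{equation}
We use two consequences of the theorem of the fixed part: the group $\mathbf H$ is normal in the generic Mumford--Tate group \cite[Theorem 1]{And92}, and the image of $\Omega$ in $\cD$ lies in a single orbit of $\mathbf H(\bR)^+$ \cite[3.6--3.7]{Moo}. Consequently $\fh\subset\End(V)$ is a sub-Hodge structure for each $J_\iota$ with $\iota\in\cI_\Omega$, and the difference of two such $J_\iota$ lies in $\fh_\bR$.

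Fix $\iota'\in\cI_\Omega$. Let $\mathfrak d\subset\End_E(H)$ be the smallest $\bQ$-subspace whose real span contains $\delta$. By \eqref{J} and the rationality of $\fh$, every $\iota\in\cI_\Omega$ satisfies
\begin{equation}\label{quadrics}
\iota\,a\,\iota^\dagger-\iota'a\,\iota'^\dagger\in\fh\qquad\text{for all }a\in\mathfrak d .
\end{equation}
These are quadratic equations with rational coefficients on the $\bQ$-vector space $\Hom_E(H,V)$. Let $W\subset\Hom_E(H,V)_\bC$ be the algebraic set defined by them and by the condition $\iota\circ(1,z)\in Y_\Omega$. By B\'ezout's inequality, the degrees of its irreducible components add up to at most $C\deg Y_\Omega$. A variety of dimension $i$ and degree $\Delta$ contains at most $\Delta(Cn)^i$ lattice points of norm at most $Cn$. So it suffices to show that $W$ has dimension at most $2F_Y+c$ at each $\iota\in\cI_\Omega$.

\emph{Step 3: the tangent space.} Composition with $(1,z)$ maps $W$ to $Y_\Omega$. We show that the fiber through $\iota$ has a tangent space of dimension at most $F_Y+c$.

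Let $\mathcal T$ be the space of $\eta\in\Hom_E(H,V)$ which are tangent to \eqref{quadrics} at $\iota$ and satisfy $\iota^\dagger\eta=0$. The last condition has codimension $\dim_\bQ\End_E(H)\le c$. So we must show that
\begin{equation}\label{kernel}
\dim\{\eta\in\mathcal T_\bC : \eta\circ(1,z)=0\}\le F_Y .
\end{equation}
Give $V$ the Hodge structure $J_\iota$. Then $N=\fh\iota$ is a sub-Hodge structure of $\Hom_E(H,V)$. For $\eta\in\mathcal T$ and $a\in\mathfrak d$ we have $\eta a\iota^\dagger+\iota a\eta^\dagger\in\fh$. Composing with $\iota$ and using $\eta^\dagger\iota=0$, we find $\eta a\in N$. Since $J_\iota=j$ on the image of $\eta$,
\[J_\iota\eta-\eta J_M=-\eta\delta\in N_\bR .\]
Thus the class of $\eta$ in $\Hom_E(H,V)/N$ is a Hodge class. In other words, the Mumford--Tate group $G$ of $H\oplus V$ fixes the elements of $\mathcal T_\bC$ modulo $N_\bC$.

The group $G$ maps onto $\MT(M)$. Since $z$ is movable, there is $\gamma\in G(\bC)$ such that $z'-z$ is invertible, where $z'=\gamma\cdot z$. For any $\eta$ we have
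\[(\gamma\cdot\eta)\circ(1,z')=\gamma\cdot\bigl(\eta\circ(1,z)\bigr).\]
As $N_\bC$ is stable under $\gamma$, it follows from \eqref{orbit} that $N_\bC\circ(1,z')$ has dimension at most $F_Y$. Now let $\eta$ be as in \eqref{kernel}. Then $(\gamma\cdot\eta)\circ(1,z')=0$, and so
\[\eta\circ(1,z')=(\eta-\gamma\cdot\eta)\circ(1,z')\in N_\bC\circ(1,z').\]
The graphs of $z$ and $z'$ span $H_\bC$, so $\eta$ is determined by $\eta\circ(1,z')$. This proves \eqref{kernel}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zero}]
We may assume that $\cK_z\ne0$. For $0\le i\le d+F$ let $I_i$ be the ideal of $\cO(X_0\times\bA^F)$ generated by the $\partial^\alpha P$ with $P\in\cK_z$ and $|\alpha|\le iD$. These generators have bidegree at most $(CD,L)$. Each point $(x_\iota,v_\iota(z))$ lies on all the zero sets $V(I_i)$. Their local dimensions at this point are non-increasing and less than $d+F$. So the point lies on a common irreducible component $Y$ of $V(I_i)$ and $V(I_{i+1})$ for some $i$. Let $\mathcal Y$ be the set of components obtained in this way.

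For such a $Y$, let $a_Y$ be the dimension of the span of $\partial_1,\dots,\partial_d$ in the normal space at a general point. We have $a_Y\ge d-\dim X_Y$, with equality exactly when $Y$ is horizontal. The length of $I_i$ along $Y$ is at least $D^{a_Y}/C$. Indeed, choose $a_Y$ local equations of $Y$ which are dual along $Y$ to $a_Y$ of the derivations. Their monomials of degree at most $D$ are independent modulo $I_i$, because the derivatives of order at most $D$ of elements of $I_i$ vanish on $Y$.

We apply B\'ezout's inequality with multiplicities in $X^*\times\bP^F$ \cite[Proposition 3.3]{Phi}. It states that the isolated components of $V(I_i)$ meeting the smooth locus, counted with their lengths, have total degree with respect to $\cO(CD,L)$ at most that of $X^*\times\bP^F$. This gives
\[\sum_{Y\in\mathcal Y}\Delta_Y\,D^{a_Y+\dim X_Y}L^{F_Y}\le CD^dL^F .\]
For $D>CL^F$ it follows that every $Y\in\mathcal Y$ is horizontal, and that $\sum\Delta_YL^{F_Y}\le CL^F$.

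Let $F'$ be the largest of the $F_Y$. By Proposition \ref{many} and Lemma \ref{count},
\[n^{2F-c}\le Cn^c\sum_{Y\in\mathcal Y}\Delta_Yn^{2F_Y}\le Cn^cL^Fn^{\varepsilon F'}\le Cn^{2F+c-\varepsilon(F-F')}.\]
For $n$ large we deduce that $F'\ge F-c/\varepsilon$.

Choose $Y\in\mathcal Y$ with $F_Y=F'$, a general fiber $Y_x$, and $F'$ of the coordinates $v_i$ which are algebraically independent on $Y_x$. Let $P\in\cR\otimes\bC$ be a nonzero polynomial in $u_1,\dots,u_d$ and these coordinates. Write its part of lowest degree in $u-u(x)$ as $\sum(u-u(x))^\alpha q_\alpha(v)$. For these $\alpha$ we have $\partial^\alpha P(x,v)=\alpha!\,q_\alpha(v)$, and one of these functions is nonzero on $Y_x$. As $Y\subset V(I_1)$, the polynomial $P$ is not in $\cK_z$. Hence $\codim\cK_z\ge D^dL^{F'}/C$.
\end{proof}

\section{The lower bound}\label{S:proof}

We now put together the two previous sections. The transcendence degree $t$ enters through the following form of the arithmetic Nullstellensatz.

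\begin{lemma}\label{NSS}
Let $\phi\in\cO_K[z]$ with $\phi(\theta)\ne0$. There is a constant $C$, and for each $L$ a constant $C(L)$, with the following property. Let $Q_i\in\cO_K[z]$ be polynomials of degree at most $L$, all conjugates of whose coefficients are bounded by $\exp(a)$, where $a\ge0$. If $\phi$ vanishes at their common zeros, then
\[\log\max_i|Q_i(\theta)|\ge-CL^ta-C(L).\]
\end{lemma}

\begin{proof}
Adjoin to $\theta$ a $\bZ$-basis of $\cO_K$ as new coordinates. We may then regard $\phi$ and the $Q_i$ as polynomials over $\bZ$, the latter of degree at most $L+1$. Let $Z$ be the Zariski closure of the new point over $\bQ$. It has pure dimension $t$, and $\phi$ vanishes at the common zeros of the $Q_i$ on $Z$. By cutting down the dimension one step at a time, we find $t+1$ integral combinations $Q'_0,\dots,Q'_t$ of the $Q_i$, of logarithmic height at most $a+C(L)$, with no common zero on $Z\smallsetminus\{\phi=0\}$.

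By the theorem of D'Andrea, Krick and Sombra \cite[Theorem 2]{DKS}, there is an identity $b\,\phi^\mu=\sum g_iQ'_i$ on $Z$. Here $b$ is a nonzero integer, the $g_i$ have integral coefficients, $\mu$ and $\deg g_i$ are at most $CL^{t+1}$, and $\log|b|\le CL^ta+C(L)$. We evaluate this identity at our point and use $|b|_p\ge1/|b|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\varepsilon\in(0,1)$ and a real number $\beta$ with $0<\beta<(1-\varepsilon)r/h$. Since $d\le hm+c$ and $F\ge rm$, we can choose $m$ so large that
\begin{equation}\label{choice}
rm+c+\beta(d+1)<(2-\varepsilon)(F-c/\varepsilon),
\end{equation}
where $c$ is the larger of the constants in Propositions \ref{small} and \ref{zero}. Take $n$ large, then $D$ large, and put $U=\lceil n^\beta D\rceil$.

By \eqref{choice}, the span of $\cR'$ has smaller codimension than $\cK_z$, for every movable $z$. Hence $\cR'\not\subset\cK_z$. This means that the polynomials
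\[Q_{P,\iota,\alpha}\in K'[z]\qquad(P\in\cR',\ \iota\in\cI_n,\ |\alpha|\le T)\]
have no common zero in $\bM^\circ$.

We now descend from $K'$ to $K$. Fix $\iota\in\cI_n$, and enlarge the numbers $R_w$ of Lemma \ref{size} for $w\mid p$ so that $R_w\ge(p\|x_\iota\|_w)^{CD}$. The bound on their sum keeps the same form. By Minkowski's theorem, for $D$ large there is $b\in K'^\times$ such that $|b|_wR_w\le1$ at finite places and $|b|_wR_w\le n^{CD}$ at infinite places. Let $(b_i)$ be a $\bZ$-basis of $\cO_{K'}$, and consider the polynomials
\[\operatorname{Tr}_{K'/K}(b_i\,b\,Q_{P,\iota,\alpha})\in\cO_K[z].\]
They have the same common zeros as the $Q_{P,\iota,\alpha}$ together with their conjugates over $K$. All conjugates of their coefficients are bounded by $n^{CD}$. Since Proposition \ref{small} applies to every conjugate of $(x_\iota,\iota)$, each term of the trace has absolute value at most $p^{-U}$ at $\theta$.

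Choose $\phi\in\cO_K[z]$ vanishing outside $\bM^\circ$, with $\phi(\theta)\neq0$. Lemma \ref{NSS}, applied to all these traces, gives
\[n^\beta D\log p\le CL^tD\log n+C_n .\]
Letting $D$ go to infinity we get $n^\beta\le Cn^{(2-\varepsilon)t}\log n$. Letting $n$ go to infinity we get $\beta\le2t$. Since $\beta$ can be taken arbitrarily close to $r/h$, we conclude that $t\ge r/(2h)=\dim A_1/h$.
\end{proof}

\section{Examples of movable homomorphisms}\label{S:examples}

In this section we prove the corollaries and compare them with the predictions of \cite{AF}.

\begin{proof}[Proof of Corollary \ref{generic}]
By Tate's theorem \cite{Tate}, the field $E$ is contained in a commutative semisimple subalgebra of $\End(A_p)\otimes\bQ$ of dimension $2\dim A$. The space $H_\dR(A)\otimes\Qb_p$ is free of rank one over its extension of scalars. Let $f$ generate this algebra. Then $f_\crys$ has $e$ distinct eigenvalues on each eigenspace $H_\dR(A)_\sigma$.

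The special unitary group acts on $H_\dR(A)_\sigma$ through the whole of $\mathrm{SL}_e$. If $\gamma$ permutes the eigenlines cyclically, then $\gamma f_\crys\gamma^{-1}-f_\crys$ is invertible on this eigenspace. For each $\sigma$, invertibility is thus a nonempty open condition on a connected group. So $f_\crys$ is movable, and we apply Theorem \ref{main} with $A_1=A_2=A$.

If $\End_E(A_p)$ is commutative, Tate's theorem shows that the Frobenius has distinct eigenvalues on each $H_\dR(A)_\sigma$. We can then take it for $f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{curves}]
The complex Lie algebra of the special unitary group is $\mathfrak{sl}_2^g$, and the Hodge structure is nontrivial on exactly one factor. Since $\MT(A)$ is not a torus, its complex Lie algebra contains the lines of type $(1,-1)$ and $(-1,1)$, hence this whole factor. Being defined over $\bQ$, it contains all the factors. So $A$ is Hodge generic, and the previous proof gives the lower bound.

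For the upper bound, the representation of $\End_E(A_p)$ on $H_\dR(A)_\sigma\otimes\Qb_p$ is conjugate under $\mathrm{PGL}_2$ to one defined over $\Qb$. Its orbit has dimension at most $3$, and at most $2$ in the commutative case. The representation on $H_\dR(A)_{\bar\sigma}$ is determined by duality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CM}]
Partition the embeddings $E\to\Qb_p$ according to the prime of $E$ which they induce. Let $A_1,A_2$ have distinct CM types $\Phi_1,\Phi_2$ which meet each part in the same number of elements. By the Shimura--Taniyama formula their Frobenius elements in $E$ agree up to a root of unity. By Tate's theorem there is an $E$-linear isogeny $f\colon A_{1,p}\to A_{2,p}$.

The Mumford--Tate torus acts on the $2g$ lines $\bM_\sigma$ through characters which are Galois conjugate. They are nontrivial because $\Phi_1\ne\Phi_2$. All components of $f_\crys$ are nonzero, so $f_\crys$ is movable.

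We apply Theorem \ref{main} with $\Phi=\Phi_2$. If some $\sigma$ induces the same prime as $\bar\sigma$, we let $\Phi_1$ and $\Phi_2$ differ only in this pair, and then $h=1$. Otherwise, as $p$ is not totally split, two non-conjugate embeddings $\sigma\ne\tau$ induce the same prime. We take $\sigma,\bar\tau\in\Phi_1$ and $\bar\sigma,\tau\in\Phi_2$, the other elements being the same, and then $h=2$.
\end{proof}

\begin{remark}\label{predicted}
(Comparison with the upper bound.) Suppose that $E$ is Galois, with decomposition groups of order $q$ at $p$. The Mumford--Tate torus of $A_E$ has dimension $g+1$. The Frobenius torus has dimension $1$ if the decomposition groups contain complex conjugation, and $1+g/q$ otherwise. The Hodge and Tate conjectures, announced in this setting in \cite{OAIhodge}, identify these tori with the groups in \eqref{AF}. The right hand side of \eqref{AF} is then $g$ in the first case and $g(1-1/q)$ in the second. So Corollary \ref{CM} always gives at least half of it. It gives equality in the first case, and also when $q=2$.
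\end{remark}

\begin{remark}
(Ramified primes.) We have used no ramification condition. For $E=\bQ(\sqrt{-3})$ and $p=3$, Corollary \ref{CM} therefore contradicts \cite[Example 7.1]{AF}, taken from \cite[I.4.6.4]{And03}, according to which all periods are algebraic. We believe that the formula used there omits a factor, and we record a numerical check, which plays no part in the proofs.

The curves $y^2=x^3+ax^2-x$ with $a=0$ and $a=\sqrt{-3}$ have the same reduction, and the second one has $j$-invariant $0$. Parallel transport shows that, up to an algebraic factor,
\[\Pi={}_2F_1(\tfrac14,\tfrac14;\tfrac12;\tfrac34)\cdot{}_2F_1(\tfrac34,\tfrac34;\tfrac32;\tfrac34)\in\bZ_3\]
is a period of the automorphism of order $4$ of the reduction. One finds $\Pi\equiv67\bmod3^6$ and
\[\log_3\Pi\equiv6\,G_3(\tfrac13)+\tfrac13\log_32\pmod{3^5},\]
where $G_3$ is Diamond's $3$-adic log Gamma function. A term of this kind is expected from the work of Kashio and Yoshida \cite{KY}, and it is absent from the formula quoted in \cite{AF}.
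\end{remark}

\end{document}
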